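# The Largest Size of Self-Conjugate $(a,b,c)$-Core Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baek, Nam and Yu found the largest size of a self-conjugate $(s,s+1,s+2)$-core partition. We study the same problem for an arbitrary triple $(a,b,c)$. We prove a closed-form upper bound and show that it is attained exactly when a parity condition holds. The bound is asymptotically sharp whenever $a+b+c=o(\sqrt{abc})$. With no parity assumption, we show that the largest size is attained on an explicit list of candidates of bounded length, so it can be computed in time polynomial in $\log(abc)$. We also give a closed formula for all triples $(s,s+d,s+2d)$. The proofs use a three-dimensional version of the generalized $\beta$-sets of Sha and Xiong.

## 1. Introduction

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition, and write $|\lambda|$ for its *size*, the sum of its parts. The *hook* of a box of its Young diagram consists of that box and all boxes to its right or below it. We call $\lambda$ a *$t$-core* if no hook has $t$ boxes, and an *$(a,b,c)$-core* if it is a $t$-core for $t=a,b,c$. It is *self-conjugate* if its diagram is symmetric about the main diagonal. A self-conjugate partition is determined by its diagonal hook lengths, which are distinct odd numbers with sum $|\lambda|$. For example, $(7,3,2,1,1,1,1)$ is a self-conjugate $(5,7,9)$-core with diagonal hook lengths $13$ and $3$.

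For coprime $a$ and $b$, Anderson [3] counted the $(a,b)$-cores, and Ford, Mai and Sze [9] counted the self-conjugate ones. Olsson and Stanton [16] proved that the largest $(a,b)$-core is unique and has size $(a^2-1)(b^2-1)/24$. By uniqueness it is self-conjugate, so for two moduli the self-conjugate extremal problem is not a separate one.

For three moduli the two problems differ. The largest size without a symmetry condition was found for $(s,s+1,s+2)$ by Yang, Zhong and Zhou [20], for $(s,ms-1,ms+1)$ by Sha and Xiong [19], and for $(s,s+d,s+2d)$ by Cho, Lee and Nam [6]. Aggarwal [1] studied the triples for which one core contains all the others. In many cases the largest cores form a conjugate pair, and then these results do not determine the largest self-conjugate core. The only such case that we know to have been solved is $(s,s+1,s+2)$, by Baek, Nam and Yu [4].

In this paper we treat all positive integers $a,b,c$ with $\gcd(a,b,c)=1$. Let $M$ be the largest size of a self-conjugate $(a,b,c)$-core, let $S=\langle a,b,c\rangle$ be the numerical semigroup generated by the moduli, and put
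$$E=\frac{a^2+b^2+c^2-1}{24}.$$
Suppose that $I\subset\mathbb Z$ is bounded below and contains all large integers. We write $\lambda(I)$ for the partition whose first-column hook lengths are the positive integers missing from $I-\min I$. Put $\kappa=\lambda(S)$. The semigroup $S$ is called *symmetric* if $\kappa$ is self-conjugate; this agrees with the usual definition (see [7]).

Write $(a_1,a_2,a_3)=(a,b,c)$ and read indices modulo $3$. Suppose that $S$ is not symmetric, and let $r_i$ be the least positive integer with $r_ia_i\in\langle a_{i+1},a_{i+2}\rangle$. By a theorem of Herzog [10], there are unique positive integers $p_i,q_i$ with
$$r_ia_i=q_{i+1}a_{i+1}+p_{i+2}a_{i+2},\qquad r_i=p_i+q_i. \tag{1}$$
Define
$$P=p_1p_2p_3,\qquad Q=q_1q_2q_3,\qquad \tau_i=p_iq_{i+1}r_{i+2},\qquad T=\tau_1+\tau_2+\tau_3,$$
$$W=\frac{\tau_1^2+\tau_2^2+\tau_3^2+2(P+Q)T+2(P^2+PQ+Q^2)-3P\tau_1}{24}. \tag{2}$$
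We call an ordering of $a,b,c$ *optimal* if it minimizes $P\tau_1$.

**Theorem 1.** *If $S$ is symmetric, then $\kappa$ is the only self-conjugate $(a,b,c)$-core of size $M$. If $S$ is not symmetric and the ordering of $a,b,c$ is optimal, then the following hold.*

1. *We have $W-E=|\kappa|-P\tau_1/8$ and*
$$W-E-(a+b+c)\sqrt{W/2}\ \le\ M\ \le\ W-E.$$
2. *We have $M=W-E$ if and only if $p_1$ is even for some optimal ordering. In this case the self-conjugate $(a,b,c)$-cores of size $M$ are exactly the partitions*
$$\lambda\Big(S\cup\big(S+q_2b-\tfrac12p_1a\big)\Big)$$
*given by the optimal orderings with $p_1$ even.*

The next theorem determines $M$ without any parity condition. For a finite set $H$ of positive odd integers, put
$$\Delta(H)=\{h-2x:\ h\in H,\ x\in S,\ h>2x\}.$$
We call $H$ *admissible* if $(h+h')/2\notin S$ for all $h,h'\in H$.

**Theorem 2.** *Suppose that $S$ is not symmetric. Let $\mathcal H$ be the set of positive odd integers of the form*
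$$(\alpha p_2+\alpha' q_2)\,b+(\gamma p_3+\gamma' q_3)\,c-\epsilon_1a-\epsilon_2b-\epsilon_3c,$$
*where $\alpha,\alpha',\gamma,\gamma'$ are integers in $[-80,80]$ and $\epsilon_i\in\{0,1,2\}$. The diagonal hook lengths of any self-conjugate $(a,b,c)$-core of size $M$ form a set $\Delta(H)$, where $H\subseteq\mathcal H$ is admissible and $|H|\le10$. Moreover,*
$$M=\max\Big\{\sum_{h\in\Delta(H)}h\ :\ H\subseteq\mathcal H\text{ admissible},\ |H|\le 10\Big\},$$
*and $M$ can be computed in time polynomial in $\log(abc)$.*

For arithmetic progressions we obtain a closed formula although the parity condition fails. The case $d=1$ is due to Baek, Nam and Yu [4].

**Theorem 3.** *Let $s\ge3$ be odd and let $d\ge1$ be coprime to $s$. Put $q=(s-1)/2$ and $p=q+d$. The largest size of a self-conjugate $(s,s+d,s+2d)$-core is*
$$\frac{p(p+1)q(q+1)}6-\min\Big\{p\Big\lceil\frac q2\Big\rceil^2,\ q\Big\lceil\frac p2\Big\rceil^2\Big\}.$$

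**Remark 4.** (1) For even $s$ the semigroup $\langle s,s+d,s+2d\rangle$ is symmetric, so Theorem 1 applies. Its size formula is recorded at the end of Section 7.

(2) A cyclic shift of $(a,b,c)$ shifts the indices in (1), and a transposition exchanges the $p$'s with the $q$'s. Over the six orderings, the pair $(p_1,P\tau_1)$ therefore takes the values $(p_i,P\tau_i)$ and $(q_{i+1},Q\tau_i)$. In an optimal ordering, $P\le Q$ and $\tau_1=\min_i\tau_i$.

**Example 5.** (1) Let $(a,b,c)=(s,ms-1,ms+1)$, where $s=2t+1\ge3$ and $m\ge3$ is odd. Then $(p_1,p_2,p_3)=(m-1,t,1)$ and $(q_1,q_2,q_3)=(m+1,1,t)$. This ordering is optimal and $p_1$ is even, so
$$M=\frac{m^2t(t+1)(t^2+t+1)}6-\frac{(m-1)^2t(t+1)}8 .$$
The first term is $|\kappa|$ (see [15, 19]). For $(5,14,16)$ we get $M=63-3=60$, attained by $(14,10,7,7,4,4,4,2,2,2,1,1,1,1)$. The $\beta$-set of this partition appears in Section 8 of [19], as the middle term of a convex family joining the two largest $(5,14,16)$-cores.

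(2) For $(5,7,9)$ we have $|\kappa|=20$ and $W-E=19.25$. The parity condition fails, and Theorem 3 gives $M=16$.

Our method is adapted from Sha and Xiong [19]. They enlarge the class of $\beta$-sets so that it is stable under certain adjustments, discard every set at which the size has a positive second difference, and check that the survivors are genuine $\beta$-sets. We enlarge the class in a different way, by drawing a $\beta$-set as a periodic pile of cubes and allowing cubes of half the size. The picture is the familiar staircase of a lattice ideal [14]. Moving connected level pieces is also the standard way to find Lipschitz functions of largest variance, as in [2]. To these ideas we add a count of the corners of the pile against its four centers of symmetry.

Section 2 collects facts on $\beta$-sets and Apéry sets. Section 3 introduces the generalized $\beta$-sets, and Section 4 their adjustments. We prove Theorems 1, 2 and 3 in Sections 5, 6 and 7 respectively.

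## 2. $\beta$-sets and Apéry sets

We use the centered $\beta$-set
$$\beta(\lambda)=\{\lambda_i-i+\tfrac12:i\ge1\},$$
where $\lambda_i=0$ for large $i$. If $\lambda=\lambda(I)$, then $\beta(\lambda)$ is a translate of $\mathbb Z\setminus I$. The following facts are standard; see [11] for the abacus and [12] for the size formula.

**Lemma 6.** *Let $\lambda$ be a partition.*

1. *It is a $t$-core if and only if $\beta(\lambda)-t\subseteq\beta(\lambda)$.*
2. *It is self-conjugate if and only if $\beta(\lambda)$ contains exactly one of $x$ and $-x$ for each $x\in\mathbb Z+\frac12$. Its diagonal hook lengths are then the numbers $2x$ with $0<x\in\beta(\lambda)$.*
3. *Let $\lambda$ be an $a$-core. Let $x_1,\dots,x_a$ be the largest elements of $\beta(\lambda)$ in the $a$ classes modulo $a$, and let $\bar x$ be their mean. Then*
$$|\lambda|=\frac1{2a}\sum_i(x_i-\bar x)^2-\frac{a^2-1}{24}.$$

The *Apéry set* of $S$ is $\mathrm{Ap}=\{x\in S:x-a\notin S\}$. It has one element in each class modulo $a$. An element $x\in\mathrm{Ap}$ is *maximal* if $x+b,x+c\notin\mathrm{Ap}$. The semigroup $S$ is symmetric if and only if $\mathrm{Ap}$ has exactly one maximal element [18].

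For $x\in\mathbb R^3$ put $\ell(x)=ax_1+bx_2+cx_3$, and let
$$\Lambda=\{v\in\mathbb Z^3:\ell(v)=0\}.$$
Let $e_1,e_2,e_3$ be the standard basis. Deleting the first coordinate maps $\Lambda$ bijectively onto a sublattice of index $a$ in $\mathbb Z^2$.

**Definition 7.** A *frame* consists of integers $p_i,q_i$, all positive except that $q_1$ may be $0$, such that the vectors
$$\rho_i=r_ie_i-q_{i+1}e_{i+1}-p_{i+2}e_{i+2},\qquad r_i=p_i+q_i,$$
generate $\Lambda$. The frame is *positive* if $q_1>0$. We define $P,Q,\tau_i$ as before, and put
$$K_1=[0,q_2)\times[0,r_3),\qquad K_2=[q_2,r_2)\times[0,p_3).$$

If $S$ is not symmetric, then the integers in (1) form a positive frame for each ordering of $a,b,c$ [10]. For any frame we have $\rho_1+\rho_2+\rho_3=0$, and the coordinates of $v=\sum n_i\rho_i$ are
$$v_i=p_i(n_i-n_{i+1})+q_i(n_i-n_{i-1}). \tag{3}$$
The next lemma is the classical L-shaped description of the Apéry set (see [17]). We prove it in the form that we need.

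**Lemma 8.** *Suppose that a frame is given.*

1. *The map $(j,k)\mapsto jb+kc$ is a bijection from the integer points of $K_1\cup K_2$ onto $\mathrm{Ap}$.*
2. *The semigroup $S$ is symmetric if and only if $q_1=0$.*
3. *If the frame is positive, then it is the one given by (1).*

*Proof.* Since $\rho_1,\rho_3$ is a basis of $\Lambda$, a determinant gives $a=q_2r_3+p_2p_3$. This is the number of integer points in $K_1\cup K_2$. Write an element of $\mathrm{Ap}$ as $jb+kc$ with $j,k\ge0$ and $k$ minimal. The relation $\rho_2$ forces $j<r_2$, the relation $\rho_3$ forces $k<r_3$, and the relation $\rho_1$ forces $j<q_2$ or $k<p_3$. This proves part 1.

Only the corners $(r_2-1,p_3-1)$ and $(q_2-1,r_3-1)$ can give maximal elements. By the same relations, the first always does, and adding $b$ to the second leaves $\mathrm{Ap}$. Adding $c$ to the second gives $q_1a+(r_2-1)b$, which lies in $\mathrm{Ap}$ exactly when $q_1=0$. This proves part 2.

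For part 3, let $v=\sum n_i\rho_i\ne0$ satisfy $v_2,v_3\le0$. By (3), neither $n_2$ nor $n_3$ is a largest coefficient. Hence $v_1\ge r_1$, with equality only if $v=\rho_1$. The other two relations are treated in the same way. ∎

For a frame, define
$$W_0=\frac{q_2r_3\,(q_2^2b^2+r_3^2c^2)+p_2p_3\,(p_2^2b^2+p_3^2c^2)}{24a}.$$

**Lemma 9.** *We have $W_0=|\kappa|+E-P\tau_1/8$. If the frame is positive, then $W_0=W$.*

*Proof.* Choose $(y,y')$ uniformly in $K_1\cup K_2$. By Lemmas 6 and 8, the variance of $by+cy'$ is $2(|\kappa|+E)$. The variance within the two rectangles contributes $2W_0$. The means on the two rectangles differ by $(r_2b-q_3c)/2=p_1a/2$, so the variance between them is
$$\frac{q_2r_3}{a}\cdot\frac{p_2p_3}a\cdot\frac{p_1^2a^2}4=\frac{P\tau_1}4.$$
This gives the first formula.

Now let the frame be positive. The identity $a=p_2p_3+q_2r_3=q_2q_3+r_2p_3$ and its cyclic shifts give $p_ia_i=P+\tau_i$ and $q_{i+1}a_{i+1}=Q+\tau_i$. Thus $24W_0=(\tau_1A_1+PA_2)/(\tau_1+P)$, where
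$$A_1=(Q+\tau_1)^2+(P+Q+\tau_2+\tau_3)^2,\qquad A_2=(P+\tau_2)^2+(P+\tau_3)^2.$$
Put $R=r_1r_2r_3=P+Q+T$. Expanding (2) gives
$$A_1-24W=P(\tau_1-P)+2\tau_2\tau_3,\qquad 24W-A_2=\tau_1(\tau_1-P)+2QR.$$
Since $\tau_1\tau_2\tau_3=PQR$, we get $\tau_1(A_1-24W)=P(24W-A_2)$. Hence $W_0=W$. ∎

The resulting formula for $|\kappa|$ is equivalent to the known evaluation of the sum of the gaps of $S$; see [8].

## 3. Generalized $\beta$-sets

We order $\mathbb R^3$ coordinatewise and put $\mathbf 1=(1,1,1)$. A *coarse grid* is a set $o+\mathbb Z^3$ with $o\in\frac12\mathbb Z^3$ and $\ell(o)\in\mathbb Z+\frac12$; its *mesh* is $\eta=1$. The *fine grid* is $\frac14\mathbf 1+\frac12\mathbb Z^3$; its mesh is $\eta=\frac12$. A point of a grid is called a *cube*, and we picture it as the closed cube of side $\eta$ centered at that point.

**Definition 10.** A *solid* on a grid $G$ is a subset $B\subset G$ such that:

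1. if $u\in B$, $u'\in G$ and $u'\le u$, then $u'\in B$;
2. $B+\Lambda=B$;
3. for each $u\in G$, exactly one of $u$ and $-u$ lies in $B$.

The union of its cubes is denoted by $\widehat B$. A solid on the fine grid is called a *generalized $\beta$-set*.

The points of $\frac12\Lambda$ are called *centers*. They fall into four classes modulo $\Lambda$. Reflection in a center exchanges a solid with its complement, and translation by a center takes solids to solids.

**Lemma 11.** *Let $B$ be a solid, $z$ a center and $u$ a cube. If $u\le z$, then $u\in B$. If $u\ge z$, then $u\notin B$.*

*Proof.* Exactly one of $u$ and $2z-u$ lies in $B$. If they are comparable, it must be the smaller one. ∎

It follows that $B$ contains every cube with $\ell(u)$ sufficiently negative and no cube with $\ell(u)$ sufficiently positive, uniformly in $B$. So each grid carries only finitely many solids.

**Definition 12.** The *size* of a solid $B$ is
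$$f(B)=2\int_{(\widehat B\cap\{\ell>0\})/\Lambda}\ell(x)\,dx.$$

Let $e\ge0$ be a nonzero vector. For a line parallel to $e$, let $w_e$ be the largest value of $\ell$ on its intersection with $\widehat B$. This defines a function on the torus $\mathbb R^3/(\Lambda+\mathbb Re)$, which is odd almost everywhere. The set $\{0\le\ell<1\}/\Lambda$ has volume $1$, so Fubini's theorem gives
$$f(B)=\frac12\int w_e^2, \tag{4}$$
where the torus carries its uniform probability measure.

**Lemma 13.** *On any coarse grid, the rule $\beta(\lambda)=\ell(B)$ is a bijection between solids and self-conjugate $(a,b,c)$-cores, and $f(B)=|\lambda|+E$. Cutting each cube into eight turns a coarse solid into a generalized $\beta$-set of the same size. A generalized $\beta$-set $B$ arises in this way whenever $\widehat B$ is a union of unit cubes centered on a set $o+\mathbb Z^3$ with $o\in\frac12\mathbb Z^3$.*

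*Proof.* The map $\ell$ identifies $G/\Lambda$ with $\mathbb Z+\frac12$, so the bijection follows from Lemma 6. Take $e=e_1$ in (4). The torus is tiled by $a$ unit squares. On these, $w_e$ has means $x_i+a/2$ and variance $(b^2+c^2)/12$. The means sum to zero, so Lemma 6 gives $f(B)=|\lambda|+E$. Subdivision does not change $\widehat B$.

For the last assertion we need $\ell(o)\notin\mathbb Z$. Otherwise some $u\in o+\mathbb Z^3$ has $\ell(u)=0$. Then $u$ and $-u$ are congruent modulo $\Lambda$, which contradicts Definition 10. ∎

We now construct the generalized $\beta$-sets that will turn out to be maximal.

**Lemma 14.** *Given a frame, there is a generalized $\beta$-set whose boundary faces perpendicular to $e_1$ are the $\Lambda$-translates of two rectangles: one of dimensions $q_2\times r_3$ centered at $0$, and one of dimensions $p_2\times p_3$ centered at $\rho_2/2$. Its size is $W_0$. It comes from a partition if and only if $p_1$ is even, and the partition is then $\lambda(S\cup(S+q_2b-p_1a/2))$.*

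We call it the *split solid* of the frame.

*Proof.* Let $I=\Lambda+\mathbb R_{\ge0}^3$. An integer point $x$ lies in $I$ exactly when $\ell(x)\in S$. For $y=(y_2,y_3)$, let $\phi(y)$ be the least $x_1$ with $(x_1,y)\in I$. By Lemma 8, $\phi=0$ on $K_1\cup K_2$, and the translates of this set by the projection of $\Lambda$ tile the plane. Put
$$J=I\cup\big(I+(-p_1/2,\,q_2,\,0)\big).$$
Its lower boundary is the graph of $\psi(y)=\min\{\phi(y),\ \phi(y_2-q_2,y_3)-p_1/2\}$.

For $y\in K_2$ the point $(y_2-q_2,y_3)$ lies in $K_1\cup K_2$, so $\psi(y)=-p_1/2$. Now let $y\in K_1$.

- If $y_3<q_3$, then $(0,y_2,y_3+p_3)+\rho_1=(r_1,y_2-q_2,y_3)$, so $\phi(y_2-q_2,y_3)=r_1$.
- If $y_3\ge q_3$, then $(0,y_2+p_2,y_3-q_3)-\rho_2=(p_1,y_2-q_2,y_3)$, so $\phi(y_2-q_2,y_3)=p_1$.

In both cases $\psi(y)=0$.

The graph of $\psi$ thus consists of the $\Lambda$-translates of two rectangles, centered at $z_0=(0,q_2/2,r_3/2)$ and at $z_0+\rho_2/2$. It is symmetric about $z_0$. Hence the closure of the complement of $J-z_0$ is $\widehat B$ for a generalized $\beta$-set $B$. Formula (4) with $e=e_1$ gives $f(B)=W_0$.

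The levels of the two rectangles differ by $p_1/2$, so $B$ can come from a coarse solid only if $p_1$ is even. If $p_1$ is even, then Lemma 13 applies, and $\ell(J\cap\mathbb Z^3)=S\cup(S+q_2b-p_1a/2)$. ∎

## 4. Adjustments of terraces

In this section $B$ is a solid on a grid of mesh $\eta$, and $\{i,j,k\}=\{1,2,3\}$.

**Definition 15.** Let $F_i=\{u\in B:u+\eta e_i\notin B\}$. The *level* of $u\in F_i$ is $u_i+\eta/2$. Two cubes of $F_i$ are *neighbors* if they differ by $\pm\eta e_j$ or $\pm\eta e_k$. The connected components of $F_i$ are the *$i$-terraces*. A maximal element of $B$ is a *peak*. We write $\nu_i$ for the number of $\Lambda$-orbits of $i$-terraces, and $\mu$ for the number of $\Lambda$-orbits of peaks.

We picture a terrace as the union of the top faces of its cubes. The following facts are immediate from Definition 10.

- If $u\le u''$ both lie in $F_i$, then they have the same level and every cube between them lies in $F_i$. So comparable cubes of $F_i$ belong to the same terrace.
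- The maximal elements of $F_i$ are the peaks. Hence $1\le\nu_i\le\mu$.
- Reflection in a center $z$ acts on $F_i$ by $u\mapsto 2z-u-\eta e_i$, and it permutes the $i$-terraces.

Each line of cubes parallel to $e_i$, or *column*, contains exactly one cube of $F_i$. We say that two $i$-terraces *form a step* if their levels differ by $\eta$ and they occupy some pair of adjacent columns.

**Lemma 16.** *Suppose that $B$ maximizes $f$ among the solids on its grid. For every terrace $C$ there is a center $z$ such that the reflection of $C$ in $z$ either equals $C$ or forms a step with $C$. On the fine grid only the first case occurs.*

*Proof.* Let $C$ be an $i$-terrace for which the claim fails. Put $Y=C+\Lambda$, and let $Y^*$ be the reflection of $Y$ in the origin. Then $Y$ and $Y^*$ are disjoint, and no terrace in $Y$ forms a step with a terrace in $Y^*$.

Define $B^+$ by adding one cube to each column of $Y$ and removing one from each column of $Y^*$. Define $B^-$ by the opposite adjustment. Both sets satisfy conditions 2 and 3 of Definition 10.

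Condition 1 says that the heights of the columns weakly decrease in the directions $e_j$ and $e_k$. Adjacent columns of equal height belong to one terrace, so they move together. Columns whose heights differ by at least $2\eta$ cannot change their order. Adjacent columns whose heights differ by $\eta$ never move in opposite directions, because there is no step. So $B^+$ and $B^-$ are solids.

In (4) with $e=e_i$, their functions are $w_e\pm\varphi$ for some $\varphi$ that is nonzero on a set of positive measure. Therefore
$$f(B^+)-2f(B)+f(B^-)=\int\varphi^2>0,$$
which contradicts maximality.

On the fine grid, all levels and all coordinates of centers are multiples of $\eta$. The levels of $C$ and of its reflection then differ by a multiple of $2\eta$, so they cannot form a step. ∎

The next lemma is an Euler characteristic count. It holds for every solid.

**Lemma 17.** *We have $2\mu\le\nu_1+\nu_2+\nu_3$.*

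*Proof.* The *pattern* of a cube $u$ is the down-closed set
$$\Pi(u)=\{\epsilon\in\{0,1\}^3:u+\eta\epsilon\in B\}.$$
Let $\sigma_i$ be the number of orbits of cubes with pattern $\{0,e_j,e_k\}$, and put $\sigma=\sigma_1+\sigma_2+\sigma_3$.

Build the graph $F_i/\Lambda$ by inserting its vertices in order of decreasing $\ell$. A new component appears exactly when a peak is inserted. Inserting $u$ can merge two components only if $u+\eta e_j$ and $u+\eta e_k$ lie in $F_i$ while $u+\eta e_j+\eta e_k$ does not. Such a cube has pattern $\{0,e_j,e_k\}$. Hence $\nu_i\ge\mu-\sigma_i$, and it suffices to prove $\sigma\le\mu$.

Put $\chi(u)=\sum_{\epsilon\in\Pi(u)}(-1)^{\epsilon_1+\epsilon_2+\epsilon_3}$. This is a mixed third difference of the indicator function of $B$. The first difference already has finite support modulo $\Lambda$, so the sum of $\chi$ over all orbits is $0$.

We have $\chi=1$ for patterns with $1$ or $7$ elements, and $\chi=-1$ for patterns with $3$ or $5$ elements. All other patterns have $\chi\le0$. The map $u\mapsto-u-\eta\mathbf 1$ exchanges patterns with $n$ elements and patterns with $8-n$ elements. There are $\mu$ orbits with a one-element pattern and $\sigma$ orbits with a three-element pattern. Thus $0\le2\mu-2\sigma$. ∎

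## 5. The maximal generalized $\beta$-sets

Throughout this section $B$ is a generalized $\beta$-set that maximizes $f$.

**Lemma 18.** *If a terrace of $B$ is symmetric about a center $z$, then $z$ lies in its interior. Consequently $\nu_1+\nu_2+\nu_3\le4$ and $\mu\le2$.*

*Proof.* Let $C$ be an $i$-terrace symmetric about $z$, and put
$$\delta(u)=(u_j-z_j)-(u_k-z_k).$$
This function takes values in $\eta\mathbb Z$. It changes by $\eta$ between neighbors and changes sign under the reflection. So $\delta(u)=0$ for some $u\in C$. This cube is comparable with its reflection, and the cubes between the two include the four whose top faces meet at $z$. Hence $z$ is interior to $C$.

A point is interior to at most one terrace, and there are four classes of centers. Lemmas 16 and 17 now give the two bounds. ∎

**Proposition 19.** *Either $S$ is symmetric and $B$ comes from $\kappa$, or, for some ordering of $a,b,c$, the set $B$ is the split solid of a frame translated by a center.*

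*Proof.* Suppose first that $\mu=1$. Then $\widehat B=g+\Lambda-\mathbb R^3_{\ge0}$ for some $g\in\frac12\mathbb Z^3$. By Lemma 13, $B$ comes from a self-conjugate partition whose $\beta$-set has the form $x-S$. The complement of this $\beta$-set is $S-x$. So the partition is $\kappa$, and $S$ is symmetric.

Now let $\mu=2$. By Lemmas 17 and 18, we may order $a,b,c$ so that $(\nu_1,\nu_2,\nu_3)=(2,1,1)$. Each of the four orbits of terraces then contains exactly one class of centers in its interior.

**Step 1. The $1$-terraces are rectangles.** We first show that no terrace $C$ is invariant under a nonzero vector of $\Lambda$. Its stabilizer in $\Lambda$ lies in a coordinate plane, so it is cyclic. Suppose that it has a generator $v\ne0$. If $C$ is symmetric about $z$, then it is also symmetric about $z+v/2$. Both centers are interior to $C$, so they lie in the same class, and $v/2\in\Lambda$. The terraces $C$ and $C+v/2$ then share an interior point and are equal. This contradicts the choice of $v$.

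So every terrace is finite. Each $2$-terrace and each $3$-terrace contains exactly two peaks, one from each orbit. Each $1$-terrace contains exactly one peak and, by symmetry, exactly one minimal cube. It is therefore a rectangle, and its midpoint is a center.

Let the two orbits of rectangles have dimensions $s_1\times t_1$ and $s_2\times t_2$ in the directions $e_2,e_3$. Their projections tile a torus of area $a$, so
$$s_1t_1+s_2t_2=a. \tag{5}$$

**Step 2. The shape of a $2$-terrace.** Translate $B$ by a center so that a $2$-terrace $C$ is symmetric about the origin. The cubes of $C$ that are highest in the direction $e_1$ are those in $F_1$. The set $F_1\cap F_2$ consists of one side of each rectangle. This side is a row parallel to $e_3$ that ends at a peak.

Hence the top of $C$ consists of two consecutive rows, of lengths $t_1$ and $t_2$. Together they cover the range $|x_3|\le(t_1+t_2)/2$. Number the rectangles so that the row of length $t_1$ has the smaller values of $x_3$. Let the levels of the two rows be $\alpha_1/2$ and $\alpha_2/2$. Doubling the midpoints of the two rectangles gives
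$$v=(\alpha_1,-s_1,-t_2)\in\Lambda,\qquad v'=(\alpha_2,-s_2,t_1)\in\Lambda.$$
By (5), these vectors form a basis of $\Lambda$.

At its end with least $x_3$, the terrace $C$ extends from $x_1=-\alpha_2/2$ to $x_1=\alpha_1/2$. Thus
$$\alpha_1+\alpha_2>0. \tag{6}$$
If $t_1\le t_2$, then the second row covers the small positive values of $x_3$. Since the origin is interior to $C$, this forces $\alpha_2>0$. Therefore
$$\alpha_2\le0\ \Longrightarrow\ t_1>t_2. \tag{7}$$

**Step 3. We may assume $\alpha_2\le0$.** Apply Step 2 to a $3$-terrace, and let $\gamma_1,\gamma_2$ play the roles of $\alpha_1,\alpha_2$. The two rectangles can occur along it in either order. We find that $\Lambda$ contains

- either $(\gamma_1,-s_1,-t_2)$ and $(\gamma_2,s_2,-t_1)$,
- or $(\gamma_1,-s_2,-t_1)$ and $(\gamma_2,s_1,-t_2)$.

In the second case, take determinants of the last two coordinates with $v'$ and $v$ respectively. This shows that $2s_2t_1$ and $2s_1t_2$ are positive multiples of $a$. So
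$$4s_1s_2t_1t_2\ge a^2=(s_1t_1+s_2t_2)^2\ge4s_1s_2t_1t_2 .$$
Equality gives $s_1t_1=s_2t_2$ and $s_1t_2=s_2t_1$. Hence $s_1=s_2$ and $t_1=t_2$.

In both cases, then, $(\gamma_2,s_2,-t_1)\in\Lambda$. Adding $v'$ gives $(\alpha_2+\gamma_2,0,0)\in\Lambda$, so $\alpha_2+\gamma_2=0$. After exchanging $b$ and $c$ if necessary, we have $\alpha_2\le0$.

**Step 4. The frame.** Put
$$(p_1,p_2,p_3)=(\alpha_1+\alpha_2,\ s_2,\ t_2),\qquad(q_1,q_2,q_3)=(-\alpha_2,\ s_1,\ t_1-t_2).$$
By (6) and (7) this is a frame, with $\rho_1=v$ and $\rho_3=v'$. The rectangles have dimensions $q_2\times r_3$ and $p_2\times p_3$. Their midpoints differ by $(\rho_3-\rho_1)/2$, which is congruent to $\rho_2/2$ modulo $\Lambda$. A solid is determined by its $1$-terraces, so $B$ is a translate of the split solid by a center. ∎

We also need to pass from a generalized $\beta$-set back to a partition.

**Lemma 20.** *There is a coarse solid $B'$ with $f(B')\ge f(B)-(a+b+c)\sqrt{f(B)/2}$.*

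*Proof.* On any coarse grid, let
$$B'=\{u:u+\tfrac14\mathbf 1\in B\}\ \cup\ \{u:u-\tfrac14\mathbf 1\in B,\ \ell(u)<0\}.$$
This set is down-closed and $\Lambda$-invariant. If $\ell(u)<0$, then $u\in B'$ exactly when $u-\frac14\mathbf 1\in B$, and $-u\in B'$ exactly when $u-\frac14\mathbf 1\notin B$. So $B'$ is a solid.

Every $u\in B'$ is a point of $\widehat B$, so $\widehat{B'}-\frac12\mathbf 1\subseteq\widehat B$. Let $w$ and $w'$ be the functions in (4) for $B$ and $B'$, with $e=\mathbf 1$. Then $w'\le w+(a+b+c)/2$. Both functions are odd, so $|w'-w|\le(a+b+c)/2$ almost everywhere. Hence $w'^2\ge w^2-(a+b+c)|w|$. Integrating and applying the Cauchy–Schwarz inequality gives the claim. ∎

*Proof of Theorem 1.* Suppose that $S$ is symmetric. Then $\kappa$ gives a generalized $\beta$-set of size $|\kappa|+E$. By Lemma 9, every split solid is smaller. So Proposition 19 shows that every maximal generalized $\beta$-set comes from $\kappa$.

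Suppose that $S$ is not symmetric. By Proposition 19 and Lemma 8, every maximal generalized $\beta$-set is a translate of the split solid of (1), for one of the six orderings. All six split solids exist by Lemma 14, and their sizes are $|\kappa|+E-P\tau_1/8$ by Lemma 9. So the maximum of $f$ is $W$ for an optimal ordering, and only the optimal orderings attain it.

Part 1 now follows from Lemmas 13 and 20. The equality $M+E=W$ holds exactly when some maximal generalized $\beta$-set comes from a partition. So part 2 follows from Lemma 14. ∎

**Corollary 21.** *Suppose that $S$ is not symmetric and that the ordering is optimal. Put $\theta=(a+b+c)/\sqrt{abc}$. Then, with absolute implied constants,*
$$M=\big(1+O(\theta)\big)W\qquad\text{and}\qquad M\ge\Big(\frac67-O(\theta)\Big)|\kappa|.$$
*The constant $6/7$ is best possible.*

*Proof.* Put $V=|\kappa|+E=W+P\tau_1/8$. By (2) and Remark 4,
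$$24V\ge\sum_i\tau_i^2+12P\tau_1+6P^2 .$$
We claim that $\sum\tau_i^2+6P^2\ge9P\tau_1$. If $\tau_1\ge2P$, this follows from $(\tau_1-P)(\tau_1-2P)\ge0$.

Now let $\tau_1\le2P$. We have $R=r_1r_2r_3\ge8\sqrt{PQ}$, so $\tau_1\tau_2\tau_3=PQR\ge8P^3$. The inequality of arithmetic and geometric means gives $\sum\tau_i^2\ge12P^2$, and the claim follows again.

Thus $24V\ge21P\tau_1$, that is, $W\ge\frac67V$. Also $a_i\le r_{i+1}r_{i+2}$, so
$$abc\le R^2\le5\Big(P^2+Q^2+\sum\tau_i^2\Big)\le120V.$$
Both estimates now follow from Theorem 1; they are trivial when $\theta>1$.

For sharpness, take $(a,b,c)=(3n^2+2n,\ 3n^2+n,\ 3n^2+3n+1)$. Its frame is $p_1=p_2=p_3=q_3=n$ and $q_1=q_2=n+1$. As $n\to\infty$ we have $\theta\to0$, $24V\sim42n^6$ and $24W\sim36n^6$. ∎

## 6. Adjustments on a coarse grid

Assume that $S$ is not symmetric. Let $B$ maximize $f$ on a coarse grid, so that $B$ corresponds to a self-conjugate core of size $M$. Steps can now occur in Lemma 16, but each terrace still stays close to a center.

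**Lemma 22.** *We have $\mu\le10$. For each peak $g$ and each $i$, there is a center $z$ such that $2(z_i-g_i)\in\{0,1,2\}$ and $|g_j-z_j|\le10r_j$ for $j=1,2,3$.*

*Proof.* Let $C$ be an $i$-terrace, let $z$ be given by Lemma 16, and let $\{i,j,k\}=\{1,2,3\}$. The level of $C$ is within $\frac12$ of $z_i$. So $2(z_i-u_i)\in\{0,1,2\}$ for all $u\in C$.

Put $\delta(u)=(u_j-z_j)-(u_k-z_k)\in\frac12\mathbb Z$. In either case of Lemma 16, $C$ contains cubes $u,u'$ with $|\delta(u)+\delta(u')|\le1$. Since $\delta$ changes by $1$ between neighbors, $C$ contains a cube $u$ with $|\delta(u)|\le\frac12$.

Any two cubes on the same level with $|\delta|\le\frac12$ are comparable. Hence $C$ is determined by $z$, $i$ and its level. For given $z$ and $i$, there are two possible levels if $z_i$ is the $i$-th coordinate of some cube, and one otherwise. A center is not a cube, because $\ell(z)=0$. So each of the four classes of centers accounts for at most five orbits of terraces. Lemma 17 gives $2\mu\le20$.

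We next move $u$ toward $z$. If $u_j-z_j$ and $u_k-z_k$ are both at least $1$, then $u-e_j-e_k\in C$ by Lemma 11. If both are at most $-1$, then $u+e_j+e_k\in C$ by the same lemma. So we may assume that $|u_j-z_j|\le1$ and $|u_k-z_k|\le1$.

Comparable cubes of $F_i$ differ by less than $r_j$ in coordinate $j$. Otherwise some $x\in F_i$ has $x+r_je_j\in B$. Then $x+r_je_j-\rho_j\in B$. This cube is at least $x+e_i$, which is impossible.

Join two peaks of $C$ if they lie above a common cube of $C$. The resulting graph is connected, since $C$ is connected. There are at most ten orbits of peaks. So any peak $g\in C$ starts a path of at most ten peaks, the last of which lies above a $\Lambda$-translate of $u$. Replace $u$ and $z$ by their translates under this vector.

Consecutive peaks on the path differ by at most $r_j-1$ in coordinate $j$, and so do the last peak and $u$. Hence
$$|g_j-z_j|\le10(r_j-1)+1\le10r_j.$$
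The same argument applies to coordinate $k$, and $|g_i-z_i|\le1$. ∎

*Proof of Theorem 2.* Let $g$ be a peak, and let $z^{(1)},z^{(2)},z^{(3)}$ be the centers that Lemma 22 gives for $i=1,2,3$. The vectors $v=2(z^{(2)}-z^{(1)})$ and $v'=2(z^{(3)}-z^{(1)})$ lie in $\Lambda$. Their $j$-th coordinates have absolute value at most $40r_j$.

Write $v=\sum n_i\rho_i$, and choose the indices so that $n_i\le n_j\le n_k$. By (3),
$$-v_i\ge r_i(n_j-n_i),\qquad v_k\ge r_k(n_k-n_j).$$
So any two coefficients differ by at most $80$. Using (3) again, $v_2=\alpha p_2+\alpha'q_2$ with $|\alpha|,|\alpha'|\le80$. In the same way $v'_3=\gamma p_3+\gamma'q_3$ with $|\gamma|,|\gamma'|\le80$.

Put $\epsilon_i=2(z^{(i)}_i-g_i)$. Then
$$2\ell(g)=2\ell(g-z^{(1)})=v_2b+v'_3c-\epsilon_1a-\epsilon_2b-\epsilon_3c .$$
Let $H$ be the set of positive numbers $2\ell(g)$, where $g$ runs over the peaks. We have shown that $H\subseteq\mathcal H$ and $|H|\le10$. Every cube of $B$ lies below a peak, so by Lemma 6 the set of diagonal hook lengths is $\Delta(H)$.

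If $x,x'\in\ell(B)$ and $x+x'\in S$, then $-x'=x-(x+x')\in\ell(B)$, which is impossible. So $H$ is admissible.

For the converse we use the criterion of Ford, Mai and Sze [9]. A self-conjugate partition with diagonal hook set $\Delta$ is a $t$-core if and only if both of the following hold:

- $h-2t\in\Delta$ whenever $h\in\Delta$ and $h>2t$;
- $2t\nmid h+h'$ for all $h,h'\in\Delta$.

For admissible $H$, the set $\Delta(H)$ satisfies both conditions for $t=a,b,c$. This proves the formula for $M$.

It remains to bound the running time. Integer programming in fixed dimension takes polynomial time [13]. This computes the frame and tests admissibility. The number of sets $H$ is bounded by an absolute constant.

The sum of the elements of $\Delta(H)$ is the number of integer pairs $(x,y)$ with $x\in\Delta(H)$ and $1\le y\le x$. By inclusion–exclusion over the subsets of $H$, it suffices to count a bounded number of sets of pairs. Each is the image, under a coordinate projection, of the integer points of a rational polytope of dimension at most $32$. Barvinok and Woods [5] proved that, in fixed dimension, such images can be counted in polynomial time. ∎

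## 7. Adjustments in a cycle

Let $s,d,p,q$ be as in Theorem 3, and order the moduli as
$$a=s+d=p+q+1,\qquad b=s=2q+1,\qquad c=s+2d=2p+1 .$$

For an $a$-core, take the numbers $x_i+a/2$ from Lemma 6. Arrange them in a cycle so that each is congruent modulo $a$ to its predecessor plus $b$. Since $b+c=2a$, the partition is also a $b$-core and a $c$-core exactly when every increment is $b$, $-d$ or $-c$. We denote these increments by the letters $U$, $X$ and $D$. They are $a-d$, $-d$ and $-a-d$, and they sum to zero around the cycle. Hence
$$\#U-\#D=d. \tag{8}$$

The partition is self-conjugate exactly when the set of entries is invariant under negation. Its size is then
$$\frac1{2a}\sum w^2-\frac{a^2-1}{24}, \tag{9}$$
where $w$ runs over the entries.

Negation acts on the cycle as a reflection that preserves the letters. If $a$ is odd, it fixes one edge and the entry $0$. If $a$ is even, the entries are not integers, so it fixes two edges. By (8), $\#X\equiv a-d=b\pmod 2$, so $\#X$ is odd. Hence exactly one fixed edge has the letter $X$. This edge leads from $d/2$ to $-d/2$.

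A self-conjugate core is therefore encoded by a *half-word* of $\lfloor(a-1)/2\rfloor$ letters leading from a *start* to $d/2$. The start is $0$ if $a$ is odd. It is $b/2$ or $-c/2$ if $a$ is even, according as the other fixed edge is $U$ or $D$. Every such word encodes a self-conjugate $(a,b,c)$-core.

**Lemma 23.** *The half-word of a largest self-conjugate core is either $U^\alpha X^xD^\gamma$ with start $0$ or $b/2$, or $D^\gamma X^xU^\alpha$ with start $0$ or $-c/2$. Here $\alpha,\gamma\ge0$ and $x\in\{0,1\}$.*

*Proof.* The half-word maximizes the sum of the squares of its entries. It has at most one $X$. Otherwise we could add either $a$ or $-a$ to all entries between two $X$'s, and the second difference would be positive.

Consider a maximal run $U^k$, with entries $y,y+b,\dots,y+kb$. Suppose that a letter follows it, and that it is either preceded by a letter or begins at the start $-c/2$. We may add $a$ to its first $k$ entries. We may instead subtract $a$ from its last $k$ entries. The two changes in the sum of squares add up to $2ka(a-b)>0$, so one of them is an improvement. Hence no such run exists.

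If the half-word consists only of $U$'s, we are done. Otherwise it has the form $U^\alpha\omega U^{\alpha'}$, where $\omega$ is a nonempty word in $X$ and $D$. Moreover, $\alpha=0$ if the start is $-c/2$.

Let $y_0>\dots>y_k$ be the entries along $\omega$. If $\alpha,\alpha'>0$, we can move one $U$ across $\omega$ in either direction. The two changes add up to $2kb^2+2b(y_0-y_k)>0$. So $\alpha=0$ or $\alpha'=0$.

Suppose that $\alpha'=0$. The entries along $\omega$ are at least $d/2$, so the start is not $-c/2$. Replacing $DX$ by $XD$ would raise a positive entry. Hence $\omega=X^xD^\gamma$.

Suppose that $\alpha=0<\alpha'$. The start is not $b/2$, since lowering it to $-c/2$ would be allowed and would increase its square. So the entries along $\omega$ are at most $0$. Replacing $XD$ by $DX$ would lower a negative entry. Hence $\omega=D^\gamma X^x$. ∎

*Proof of Theorem 3.* Read the cycle from $-d/2$ to $d/2$. This gives a palindrome of $p+q$ letters. By Lemma 23 and (8), for a largest core it is one of
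$$D^{(q-x)/2}X^xU^{p-x}X^xD^{(q-x)/2},\qquad U^{(p-x')/2}X^{x'}D^{q-x'}X^{x'}U^{(p-x')/2},$$
where $x,x'\in\{0,1\}$ have the parities of $q$ and $p$ respectively. Both words encode self-conjugate cores.

Put $k=\lceil q/2\rceil$ and $n=a-2k$. The entries of the first word are the numbers $\pm(d/2+jc)$ for $0\le j<k$, together with a progression of $n$ terms that has difference $b$ and is centered at $0$. By (9), the size is
$$\frac1{2a}\Bigg(2\sum_{j=0}^{k-1}\Big(\frac d2+jc\Big)^2+\frac{b^2n(n^2-1)}{12}\Bigg)-\frac{a^2-1}{24}.$$
Expanding this for $q=2k$ and for $q=2k-1$ gives, in both cases,
$$\frac{p(p+1)q(q+1)}6-pk^2 .$$
The size for the second word is given by the same expression with $p$ and $q$ exchanged. Taking the larger of the two sizes proves the theorem. ∎

For even $s$ coprime to $d$, the Apéry set with respect to $s$ is
$$\{i(s+d)+j(s+2d):0\le i\le1,\ 0\le j<s/2\}.$$
It has one maximal element, so $S$ is symmetric. Theorem 1 and Lemma 6 give
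$$M=|\kappa|=\frac{12(s+d)^2+(s^2-4)(s+2d)^2-4s^2+4}{96}.$$
The unrestricted problem for these triples is treated in [6].

## 8. Discussions

The four centers of symmetry leave room for only two peaks in a maximal generalized $\beta$-set. This solves the relaxed problem for every triple, and it solves the problem for partitions in closed form whenever an optimal split solid is integral.

When $p_1$ is odd for every optimal ordering, we have not found a closed formula beyond Theorem 3. In that case Theorem 1 gives two-sided bounds and Theorem 2 gives the exact value. We made no attempt to optimize the constants $10$ and $80$, and the list in Theorem 2 is far too long for practical use. It would be interesting to find the shortest list that works for all triples.

Lemma 16 extends to any number of moduli, but the count in Lemma 17 is special to dimension three. We do not know whether the number of peaks of a largest self-conjugate core is bounded for four moduli.

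## References

1. A. Aggarwal, When does the set of $(a,b,c)$-core partitions have a unique maximal element?, *Electron. J. Combin.* 22(2) (2015), P2.31.
2. N. Alon, R. Boppana and J. Spencer, An asymptotic isoperimetric inequality, *Geom. Funct. Anal.* 8 (1998), 411–436.
3. J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, *Discrete Math.* 248 (2002), 237–243.
4. J. Baek, H. Nam and M. Yu, Johnson's bijections and their application to counting simultaneous core partitions, *European J. Combin.* 75 (2019), 43–54.
5. A. Barvinok and K. Woods, Short rational generating functions for lattice point problems, *J. Amer. Math. Soc.* 16 (2003), 957–979.
6. H. Cho, K. Lee and H. Nam, The largest size of $(t,t+d,t+2d)$-core partitions, *Electron. J. Combin.* 32(2) (2025), P2.52.
7. H. Constantin, B. Houston-Edwards and N. Kaplan, Numerical sets, core partitions, and integer points in polytopes, arXiv:1509.06077.
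8. L. G. Fel and B. Y. Rubinstein, Power sums related to semigroups $S(d_1,d_2,d_3)$, *Semigroup Forum* 74 (2007), 93–98.
9. B. Ford, H. Mai and L. Sze, Self-conjugate simultaneous $p$- and $q$-core partitions and blocks of $A_n$, *J. Number Theory* 129 (2009), 858–865.
10. J. Herzog, Generators and relations of abelian semigroups and semigroup rings, *Manuscripta Math.* 3 (1970), 175–193.
11. G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
12. P. Johnson, Lattice points and simultaneous core partitions, *Electron. J. Combin.* 25(3) (2018), P3.47.
13. H. W. Lenstra, Jr., Integer programming with a fixed number of variables, *Math. Oper. Res.* 8 (1983), 538–548.
14. E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
15. R. Nath and J. A. Sellers, Abaci structures of $(s,ms\pm1)$-core partitions, *Electron. J. Combin.* 24(1) (2017), P1.5.
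16. J. B. Olsson and D. Stanton, Block inclusions and cores of partitions, *Aequationes Math.* 74 (2007), 90–110.
17. Ö. J. Rödseth, On a linear Diophantine problem of Frobenius, *J. Reine Angew. Math.* 301 (1978), 171–178.
18. J. C. Rosales and P. A. García-Sánchez, *Numerical Semigroups*, Springer, 2009.
19. Y. Sha and H. Xiong, Proof of a conjecture of Nath and Sellers on simultaneous core partitions, arXiv:2305.15899.
20. J. Y. X. Yang, M. X. X. Zhong and R. D. P. Zhou, On the enumeration of $(s,s+1,s+2)$-core partitions, *European J. Combin.* 49 (2015), 203–217.
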